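# A short proof of the classification of equilibrium states on Nica–Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakariadis classified the KMS states on the Nica–Pimsner algebras of a finite rank product system over $\mathbb Z_+^N$. We give a short, self-contained proof that includes the states that are not gauge-invariant and all the relative quotients. The idea is to let the transfer operators act on functionals of the whole algebra, rather than on traces of the coefficient algebra. A one-line identity then produces the KMS condition for states of every type.

## 1. The theorem

Let $X=(X_n)_{n\in\mathbb Z_+^N}$ be a product system of C\*-correspondences over $A=X_0$. As in [K], we pass to the unitization if necessary, so that $A$ and its left actions are unital.

Write $[N]=\{1,\dots,N\}$ and $|n|=\sum n_i$, and let $e_1,\dots,e_N$ be the generators of $\mathbb Z_+^N$. For $F\subseteq[N]$, let $\mathbb Z_+^F$ consist of the elements supported in $F$, and put $1_F=\sum_{i\in F}e_i$.

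A *frame* of $X_n$ is a finite family $\Lambda_n$ such that $\xi=\sum_{x\in\Lambda_n}x\langle x,\xi\rangle$ for all $\xi\in X_n$. We assume that $X$ has *finite rank*: each $X_{e_i}$ has a frame, of size $d_i$, say. Products of frames are frames, so taking ordered products gives a frame $\Lambda_n$ of every $X_n$, with $\Lambda_0=\{1\}$.

The Toeplitz–Nica–Pimsner algebra $\mathcal T=\mathcal{NT}(X)$ is generated by the left creation operators on the Fock module $\mathcal F=\bigoplus_nX_n$. It agrees with the universal Nica-covariant algebra [F, Corollary 8.2]. We identify each $\xi\in X_n$ with its creation operator. Put
$$
P_n=\sum_{x\in\Lambda_n}xx^*,\quad P_i=P_{e_i},\quad Q_i=1-P_i,\quad Q_F=\prod_{i\in F}Q_i,\quad Q_F^n=\sum_{x\in\Lambda_n}xQ_Fx^*.
$$

The gauge action is $\gamma_z(\xi)=z^n\xi$, and the dynamics is $\sigma_t(\xi)=e^{it|n|}\xi$, for $\xi\in X_n$. Fix $\beta>0$. A *KMS functional* is a positive functional satisfying the $(\sigma,\beta)$-KMS condition. It has *type $F$* if
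$$
\sum_{n\in\mathbb Z_+^F}\varphi(Q_F^n)=\varphi(1)
\qquad\text{and}\qquad
\varphi(Q_i)=0\quad(i\notin F).
$$

Let $I=(I_F)_{F\subseteq[N]}$ be an increasing family of ideals of $A$ such that $I_\emptyset=0$ and $\langle X_n,I_FX_n\rangle\subseteq I_F$ for $n\in\mathbb Z_+^{F^c}$. Let $\mathcal K_I$ be the ideal generated by all the sets $I_FQ_F$. The quotients $\mathcal{NO}(I,X)=\mathcal T/\mathcal K_I$ include $\mathcal T$ and the Cuntz–Nica–Pimsner algebra. We identify their states with the states of $\mathcal T$ that vanish on $\mathcal K_I$.

For a given $F$ we use the following notation.

- $E^F(I)$ is the set of KMS states of type $F$ that vanish on $\mathcal K_I$, and $GE^F(I)$ consists of the gauge-invariant ones.
- $B$ is the C\*-subalgebra generated by the $X_n$ with $n\in\mathbb Z_+^{F^c}$.
- $J$ is the ideal of $\mathcal T$ generated by the $Q_i$ with $i\notin F$. The ideals $\mathfrak I_{F^c}$ and $\mathfrak I'_{F^c}$ of [K] are $A\cap J$ and $B\cap J$.
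- $I_F'$ is the closed span of the sets $X_nI_FX_m^*$ with $n,m\in\mathbb Z_+^{F^c}$.
- $T^F_\beta(A)$ is the set of tracial states $\tau$ of $A$ such that
$$
c_\tau:=\sum_{n\in\mathbb Z_+^F}e^{-\beta|n|}\sum_{x\in\Lambda_n}\tau(\langle x,x\rangle)<\infty,
\qquad
e^\beta\tau(a)=\sum_{x\in\Lambda_{e_i}}\tau(\langle x,ax\rangle)\quad(a\in A,\ i\notin F).
$$

**Theorem 1** ([K, Theorems A, B, C]).

**(A)** *Every KMS state $\varphi$ of $\mathcal T$ is uniquely a sum $\sum_{F\subseteq[N]}\varphi_F$, where $\varphi_F$ is a KMS functional of type $F$. If $\varphi$ is gauge-invariant, or vanishes on $\mathcal K_I$, then each $\varphi_F$ has the same property. Moreover,*
$$
\varphi_F\ne0\iff\lim_{k\to\infty}\varphi(Q_FP_{k1_{F^c}})>0.
$$

**(B)** *The map $\varphi\mapsto\varphi(Q_F)^{-1}\varphi(Q_F\,\cdot\,Q_F)|_A$ is a weak\*-continuous bijection*
$$
GE^F(I)\longrightarrow\{\tau\in T_\beta^F(A):\ \tau\text{ vanishes on }(A\cap J)+I_F\}.
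$$
*It is a homeomorphism for $F=\emptyset$. Its inverse $\Phi$ satisfies $\Phi_\tau(Q_F)=c_\tau^{-1}$ and, for $\xi\in X_n$ and $\eta\in X_m$,*
$$
\Phi_\tau(\xi\eta^*)=\frac{\delta_{n,m}}{c_\tau}\sum_{r\in\mathbb Z_+^F}e^{-\beta(|n|+|r|)}\sum_{x\in\Lambda_r}\tau(\langle\eta x,\xi x\rangle).
$$

**(C)** *Restricting to $B$ instead of $A$ gives a weak\*-continuous bijection*
$$
E^F(I)\longrightarrow\{\psi\text{ a KMS state of }B:\ \psi|_A\in T_\beta^F(A),\ \psi\text{ vanishes on }(B\cap J)+I_F'\}.
$$
*A KMS state has type $\emptyset$ if and only if $\varphi(f)=e^{-\beta}\sum_{x\in\Lambda_{e_i}}\varphi(x^*fx)$ for all $f\in\mathcal T$ and all $i$.*

*The parametrizations respect convex combinations: if $\tau=\lambda\tau_1+(1-\lambda)\tau_2$, then*
$$
c_\tau\Phi_\tau=\lambda c_{\tau_1}\Phi_{\tau_1}+(1-\lambda)c_{\tau_2}\Phi_{\tau_2},
$$
*and likewise in* (C). *In particular, they preserve extreme points.*

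**A correction.** The arXiv text of [K] states the last clause of (A) as "$\varphi_F\neq0$ if and only if $\varphi(Q_F)\neq0$". The forward implication follows from (A), but the converse is false. For $N=2$ and $X_n=A=\mathbb C$, the Gibbs state on $\ell^2(\mathbb Z_+^2)$ has type $\{1,2\}$. Hence $\varphi_{\{1\}}=0$, although $\varphi(Q_1)=1-e^{-\beta}>0$.

## 2. Earlier proofs and what is new

The case of one correspondence goes back to Pinzari–Watatani–Yonetani [PWY] and Laca–Neshveyev [LN]. Christensen [C] treated higher-rank graphs. I know of two approaches to the general case.

**Kakariadis** [K] proves (A) by inclusion–exclusion and an induction over subsets of $[N]$. For (B), he extends $\tau$ along a direct limit, builds a second product system over $B$, and induces through its Fock module. This uses two gauge-invariant uniqueness theorems and structural results on ideals. The KMS condition is verified by separate computations for (B) and (C).

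**Afsar, Larsen and Neshveyev** [ALN, §§2, 3, 10] give the simplest earlier proof of (B) for $I=0$ that I know. They show that restrictions of KMS states satisfy a system of alternating inequalities, and they construct Gibbs states from induced traces. They extend an arbitrary solution of the inequalities by perturbing the dynamics and taking a limit of Gibbs states, following [LN]. Finally, they decompose the solutions into types. Their results also cover compactly aligned systems of infinite rank, which we do not treat; see [GLL] for a further generalization. For (C) and for general $I$, I know only the original proof.

**What is new** is the proof. We consider the operators
$$
(L_n\omega)(f)=e^{-\beta|n|}\sum_{x\in\Lambda_n}\omega(x^*fx)
$$
on functionals of all of $\mathcal T$. When $A$ is in the centralizer of $\omega$, they satisfy
$$
(L_n\omega)(\xi f)=e^{-\beta|n|}\omega(f\xi)\qquad(\xi\in X_n).
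$$
This identity gives the KMS condition both for fixed points and for the geometric series that we need, and it does not require gauge-invariance. To construct $\Phi_\tau$, we start from the vacuum functional of $\tau$, iterate $L_i$ in the directions outside $F$, and sum over the directions in $F$. The iteration is eventually constant on each monomial.

No alternating inequalities, perturbed dynamics, auxiliary product system or uniqueness theorem is needed, and we use no result on KMS states from the papers cited. The complete proof occupies §§3–5. In §6 we deduce the remaining two theorems of [K], on entropy and ground states.

Several ingredients are borrowed. Transfer operators on traces come from [PWY, LN], and the frame computation in Lemma 2(a) is the usual one for induced traces. Recovering a state from a corner by a geometric series follows [EL, LN, LR]. The projections in §4 are those of the Wold decomposition of doubly commuting representations; see [SZ]. The equation $L_i\varphi=\varphi$ appears in [K, Theorem C] as a description of infinite type, but it is not used there to construct states.

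## 3. The transfer identity

We first record some elementary facts. The operator $P_n$ is the projection onto $\bigoplus_{m\ge n}X_m$. Similarly, $Q_F^n$ is the projection onto the sum of those $X_m$ with $m\geq n$ and $m_i=n_i$ for $i\in F$. Hence, for $\xi\in X_m$,
$$
P_n\xi=\xi P_{(n-m)_+}.
\qquad\text{In particular,}\quad
P_i\xi=\begin{cases}\xi&\text{if }m_i>0,\\ \xi P_i&\text{if }m_i=0.\end{cases}\tag{1}
$$
For $\xi\in X_n$ and $\eta\in X_m$ this gives
$$
\xi^*\eta=\xi^*P_n\eta=\sum_{x\in\Lambda_{(n-m)_+}}(\xi^*\eta x)x^*,
\qquad \xi^*\eta x\in X_{(m-n)_+}.
$$
So the *monomials* $\xi\eta^*$ span a dense \*-subalgebra of $\mathcal T$. Those with both degrees in $\mathbb Z_+^{F^c}$ span a dense \*-subalgebra of $B$.

A positive functional $\varphi$ is KMS if and only if
$$
\varphi(\xi f)=e^{-\beta|n|}\varphi(f\xi)\qquad(\xi\in X_n,\ f\in\mathcal T).\tag{2}
$$
Indeed, the KMS relation passes to adjoints and products. For the same reason it suffices to check (2) for $n=0,e_1,\dots,e_N$. The analogous statements hold for $B$. For a KMS functional $\varphi$ and a gauge-invariant projection $p$, we have $\varphi(p\,\cdot\,p)=\varphi(p\,\cdot)$.

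If $\omega$ is positive and $\omega(g^*g)=0$, then $\omega$ vanishes on $\mathcal Tg$ and $g^*\mathcal T$, by Cauchy–Schwarz. If $\varphi$ is KMS and $h$ is a monomial, then $\varphi(fgh)$ is a multiple of $\varphi(hfg)$. Therefore
$$
\text{a KMS functional with }\varphi(g^*g)=0\text{ vanishes on the ideal generated by }g.\tag{3}
$$

Let $\mathcal C$ be the cone of positive functionals $\omega$ on $\mathcal T$ such that $\omega(af)=\omega(fa)$ for all $a\in A$ and $f\in\mathcal T$. Define $L_n$ as in §2, and write $L_i=L_{e_i}$. Each $L_n$ is weak\*-continuous and commutes with the gauge action. The same formula defines $L_n$ on traces of $A$, and $(L_n\omega)|_A=L_n(\omega|_A)$.

**Lemma 2.** *Let $\omega\in\mathcal C$.*

(a) *The functional $L_n\omega$ is independent of the frame and lies in $\mathcal C$. Also, $L_nL_m\omega=L_{n+m}\omega$.*

(b) *For $\xi\in X_n$ and $f\in\mathcal T$, we have $(L_n\omega)(\xi f)=e^{-\beta|n|}\omega(f\xi)$.*

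(c) *If $\omega-L_i\omega$ is positive and vanishes at $P_i$, then $\omega$ satisfies* (2) *for $n=e_i$.*

*Proof.* (a) For frames $(x)$ and $(y)$ of $X_n$, and $a\in A$,
$$
\sum_x\omega(x^*fax)=\sum_{x,y}\omega(x^*fy\langle y,ax\rangle)
=\sum_{x,y}\omega(\langle y,ax\rangle x^*fy)=\sum_y\omega(y^*afy).
$$
Taking $a=1$ gives independence of the frame, and general $a$ then gives $L_n\omega\in\mathcal C$. The semigroup law holds because products of frames are frames.

(b) Since $x^*\xi=\langle x,\xi\rangle\in A$,
$$
\sum_x\omega(x^*\xi fx)=\sum_x\omega(fx\langle x,\xi\rangle)=\omega(f\xi).
$$

(c) Let $\xi\in X_{e_i}$. By Cauchy–Schwarz, $\omega-L_i\omega$ vanishes at $\xi f=P_i\xi f$. Now apply (b). ∎

Part (a) holds for traces on $A$, with the same proof.

## 4. Proof of (A)

Extend all functionals normally to $\mathcal T^{**}$, and let $z_i\in\mathcal T^{**}$ be the decreasing limit of $P_{ke_i}$ as $k\to\infty$. By (1), $z_i$ commutes with every $\xi$, so it is central. Hence the elements
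$$
z_F=\prod_{i\in F}(1-z_i)\prod_{i\notin F}z_i
$$
are orthogonal central projections with sum $1$.

The sum of the $Q_F^n$ over those $n\in\mathbb Z_+^F$ with all $n_i<k$ is $\prod_{i\in F}(1-P_{ke_i})$. Thus
$$
\sum_{n\in\mathbb Z_+^F}Q_F^n=\prod_{i\in F}(1-z_i).
$$
Let $\varphi$ be a KMS functional. The case $F=\{i\}$, together with (3), shows that $\varphi(Q_i)=0$ if and only if $\varphi(1-z_i)=0$. Therefore *$\varphi$ has type $F$ exactly when it is supported on $z_F$.*

Since $z_F$ is central, $\varphi_F=\varphi(z_F\,\cdot)$ is positive and satisfies (2). This proves existence and uniqueness of the decomposition.

The gauge action preserves types, so gauge-invariance passes to $\varphi_F$ by uniqueness. Vanishing on an ideal passes to $\varphi_F$ because $0\le\varphi_F\le\varphi$. Finally,
$$
\varphi_F(Q_F)=\lim_k\varphi(Q_FP_{k1_{F^c}}).
$$
If this number is zero, then $\varphi_F$ vanishes at every $Q_F^n$ by (3), and so $\varphi_F=0$. The converse is clear. ∎

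## 5. Proof of (B) and (C)

Fix $F$. Call $\omega\in\mathcal C$ a *seed* if
$$
\omega(P_i)=0\quad(i\in F),\qquad L_i\omega=\omega\quad(i\notin F).
$$
By Cauchy–Schwarz, a seed satisfies $\omega=\omega(Q_F\,\cdot\,Q_F)$. Call it *summable* if $\sum_{n\in\mathbb Z_+^F}(L_n\omega)(1)<\infty$. This sum is $c_\tau$ for $\tau=\omega|_A$.

**Proposition 3.** *The maps*
$$
\omega\mapsto\sum_{n\in\mathbb Z_+^F}L_n\omega
\qquad\text{and}\qquad
\varphi\mapsto\varphi(Q_F\,\cdot\,Q_F)
$$
*are mutually inverse bijections between summable seeds and KMS functionals of type $F$. Both commute with the gauge action.*

*Proof.* For any KMS functional $\varphi$, equation (2) gives
$$
L_n\big(\varphi(Q_F\,\cdot)\big)=\varphi(Q_F^n\,\cdot)\qquad(n\in\mathbb Z_+^N).\tag{4}
$$

Suppose that $\varphi$ has type $F$, and put $\omega=\varphi(Q_F\,\cdot)$. Then $\omega\in\mathcal C$, and $\omega(P_i)=0$ for $i\in F$. For $i\notin F$ we have $Q_F^{e_i}=P_iQ_F$ and $\varphi(1-P_i)=0$, so $L_i\omega=\omega$ by (4). The projections $Q_F^n$, $n\in\mathbb Z_+^F$, are orthogonal and carry all the mass of $\varphi$. So (4) also gives $\sum_{n\in\mathbb Z_+^F}L_n\omega=\varphi$.

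Conversely, let $\omega$ be a summable seed and put $\varphi=\sum_{n\in\mathbb Z_+^F}L_n\omega$. The series converges in norm, and $\varphi\in\mathcal C$. We have
$$
\varphi-L_i\varphi=
\begin{cases}
0&\text{if }i\notin F,\\
\sum_{n\in\mathbb Z_+^F,\ n_i=0}L_n\omega&\text{if }i\in F.
\end{cases}
$$
Each term of the last sum vanishes at $P_i$, since $\omega(x^*P_ix)=\omega(x^*xP_i)=0$ by (1). Hence $\varphi$ is KMS by Lemma 2(c).

Since $Q_FX_n=0$ for $0\ne n\in\mathbb Z_+^F$, we get $\varphi(Q_F\,\cdot\,Q_F)=\omega$. Then (4) gives $\sum_{n\in\mathbb Z_+^F}\varphi(Q_F^n)=\varphi(1)$. For $i\notin F$, equation (2) gives $\varphi(P_i)=(L_i\varphi)(1)=\varphi(1)$. So $\varphi$ has type $F$. Equivariance is clear. ∎

Next we identify the seeds.

**Proposition 4.**

(a) *Restriction to $A$ is a bijection from the gauge-invariant seeds onto the positive traces $\tau$ with $L_i\tau=\tau$ for $i\notin F$.*

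(b) *Restriction to $B$ is a bijection from all seeds onto the KMS functionals $\psi$ of $B$ with $\psi(Q_i)=0$ for $i\notin F$.*

*Proof.* (a) Let $\omega$ be a gauge-invariant seed. Then $\tau=\omega|_A$ is a trace of the stated kind. For $\xi\in X_n$ and $\eta\in X_m$,
$$
\omega(\xi\eta^*)=
\begin{cases}
e^{-\beta|n|}\tau(\langle\eta,\xi\rangle)&\text{if }n=m\in\mathbb Z_+^{F^c},\\
0&\text{otherwise.}
\end{cases}\tag{5}
$$
The first case is Lemma 2(b), since $L_n\omega=\omega$. In the second case, either $n\neq m$, or $\xi=P_i\xi$ for some $i\in F$. So $\tau$ determines $\omega$.

Given $\tau$, define $\omega_0(f)=\tau(\langle1,f1\rangle)$, where $1\in X_0\subseteq\mathcal F$. Then $\omega_0\in\mathcal C$. For $r\in\mathbb Z_+^{F^c}$ put $\omega_r=L_r\omega_0$, so that
$$
\omega_r(f)=e^{-\beta|r|}\sum_{x\in\Lambda_r}\tau(\langle x,fx\rangle),
\qquad \omega_r|_A=L_r\tau=\tau.
$$
A monomial in the second case of (5) sends $X_r$ to zero or into a different fibre, so $\omega_r$ vanishes on it. In the first case, for $r\ge n$, Lemma 2(b) gives
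$$
\omega_r(\xi\eta^*)=e^{-\beta|n|}\omega_{r-n}(\eta^*\xi)=e^{-\beta|n|}\tau(\langle\eta,\xi\rangle).
$$
Thus the net $(\omega_r)$, whose members all have norm $\tau(1)$, is eventually constant on each monomial. It therefore converges weak\* to some $\omega\in\mathcal C$ satisfying (5). By (5), $\omega$ extends $\tau$, is gauge-invariant, and vanishes at $P_i$ for $i\in F$. For $i\notin F$ we have $L_i\omega=\lim_r\omega_{r+e_i}=\omega$.

(b) By (1), $Q_F$ commutes with $B$, and compression by $Q_F$ kills every monomial whose degrees are not both in $\mathbb Z_+^{F^c}$. So $Q_F\mathcal TQ_F=BQ_F$.

The homomorphism $b\mapsto bQ_F$ is injective on $B$. Indeed, the vectors $\zeta y$, with $\zeta\in Q_F\mathcal F$, $y\in X_n$ and $n\in\mathbb Z_+^F$, span a dense subspace of $\mathcal F$. They satisfy $b(\zeta y)=(b\zeta)y$ for the generators $b=\xi,\xi^*$ of $B$, and hence for all $b\in B$.

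Consequently, the equation $Q_FfQ_F=\varepsilon(f)Q_F$ defines a conditional expectation $\varepsilon\colon\mathcal T\to B$.

A seed $\omega$ satisfies $\omega=\omega\circ\varepsilon$, so it is determined by $\psi=\omega|_B$. This restriction is KMS by Lemma 2(c), and $\psi(P_i)=(L_i\omega)(1)=\psi(1)$ for $i\notin F$.

Conversely, given $\psi$, put $\omega=\psi\circ\varepsilon\in\mathcal C$. For $i\in F$ we have $\varepsilon(P_i)=0$. For $i\notin F$,
$$
(L_i\omega)(f)=e^{-\beta}\sum_{x\in\Lambda_{e_i}}\psi(x^*\varepsilon(f)x)=\psi(P_i\varepsilon(f))=\omega(f).
$$
So $\omega$ is a seed extending $\psi$. ∎

It remains to account for the ideals.

**Lemma 5.** *Let $\varphi$ be a KMS functional of type $F$, with seed $\omega$. Then $\omega(J)=0$, and*
$$
\varphi(\mathcal K_I)=0\iff\omega(I_F')=0\iff\omega(I_F)=0.
$$

*Proof.* By (3), $\varphi$ vanishes on $J$, and hence so does $\omega=\varphi(Q_F\,\cdot\,Q_F)$. The two forward implications follow from $Q_FI_F'Q_F\subseteq\mathcal K_I$ and $I_F\subseteq I_F'$.

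Suppose that $\omega(I_F)=0$. By (3), it suffices to show that $\varphi(aQ_C)=0$ for every $C\subseteq[N]$ and every positive $a\in I_C$. If $C\not\subseteq F$, this holds because $Q_C\in J$.

Let $C\subseteq F$ and $x\in\Lambda_n$. Then $x^*aQ_Cx=0$ unless $n\in\mathbb Z_+^{C^c}$, in which case
$$
0\le x^*aQ_Cx\le\langle x,ax\rangle\in I_C\subseteq I_F.
$$
So every $L_n\omega$ vanishes at $aQ_C$, and therefore so does $\varphi$. ∎

*End of the proof of Theorem 1.* By Proposition 3 and Lemma 5, the map
$$
\varphi\mapsto\varphi(Q_F)^{-1}\varphi(Q_F\,\cdot\,Q_F)
$$
is a bijection from $E^F(I)$ onto the summable seeds of norm one that vanish on $I_F$. These seeds also vanish on $J$ and $I_F'$. The map is visibly continuous and gauge-equivariant, and its inverse is
$$
\omega\mapsto c_\tau^{-1}\sum_{n\in\mathbb Z_+^F}L_n\omega,\qquad\tau=\omega|_A.\tag{6}
$$

Proposition 4(a) now gives the bijection in (B). Proposition 4(b) gives the bijection in (C), because $Q_i\in B\cap J$ for $i\notin F$.

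By gauge-invariance and (2), $\Phi_\tau(\xi\eta^*)=\delta_{n,m}e^{-\beta|n|}\Phi_\tau(\eta^*\xi)$. The formulas in (B) then follow from (6). So does the convexity formula, since the sum in (6) is linear in $\omega$.

The set $GE^\emptyset(I)$ is compact, so for $F=\emptyset$ the map in (B) is a homeomorphism. The last assertion of (C) is Proposition 3 with $F=\emptyset$. ∎

**Remarks.**

1. The proof shows that vanishing on $A\cap J$ is automatic in (B), as is also implicit in [ALN, §10]. It also shows that the last assertion of (C) needs only $\varphi\in\mathcal C$: the KMS condition is then a consequence.

2. We used only that $n\mapsto e^{-\beta|n|}$ is a homomorphism into $(0,\infty)$. So the proof applies unchanged to the dynamics $\xi\mapsto e^{it\,s\cdot n}\xi$ for any $s\in\mathbb R^N$, including zero weights.

3. As stated in [K], the map in (B) is also a homeomorphism if $GE^F(I)$ or $T_\beta^F(A)$ is closed. The first case follows from compactness. In the second case $c_\tau$ is bounded on $T^F_\beta(A)$, say by $M$. Otherwise we could choose $\tau_j$ with $c_{\tau_j}\ge2^j$, and $\sum_{j\geq1}2^{-j}\tau_j\in T_\beta^F(A)$ would have $c=\infty$. On the cone over $T^F_\beta(A)$ we thus have
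$$
c_{L_i\tau}\le c_\tau-\tau(1)\le(1-M^{-1})c_\tau\qquad(i\in F).
$$
So the series for $c_\tau$ and $\Phi_\tau(\xi\eta^*)$ converge uniformly in $\tau$, and $\Phi$ is continuous.

## 6. Entropy and ground states

Put $D_n=\sum_{x\in\Lambda_n}\langle x,x\rangle$ and $S_k^F=\sum_{n\in\mathbb Z_+^F,\,|n|=k}D_n$. For a tracial state $\tau$, define
$$
h^{\tau,F}=\limsup_k\frac1k\log\tau(S_k^F),
\qquad
h^{\Lambda,F}=\limsup_k\frac1k\log\|S_k^F\|.
$$
Let $h^{s,F}$ be the infimum of $h^{\Lambda,F}$ over all choices of frames of the $X_{e_i}$. We omit $F$ when $F=[N]$. Let $h_X$ be the infimum of those $\beta>0$ for which $\mathcal T$ has a KMS state.

**Corollary 6** ([K, Theorem D]).

1. *For $F\neq\emptyset$, we have $h^{\tau,F}\le h^{s,F}=\max_{i\in F}h^{s,\{i\}}\le\max_{i\in F}\log d_i$.*
2. *If $\tau\in T_\beta^F(A)$, then $h^{\tau,F}\le h^\tau\le\beta$.*
3. *We have $h_X=\max\{0,\inf_\tau h^\tau\}$.*
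4. *If $h_X>0$ and $A$ has a tracial state, then $h_X=h^\tau$ for some $\tau$.*
5. *If $\beta>h^{s,F}$, then KMS states of type $C$ exist only for $C\supseteq F$. If $\beta>h^s$, then all KMS states have type $[N]$, and* (B) *with $I=0$ identifies them homeomorphically with all tracial states of $A$.*

*Proof.* The sum $S_k^F$ has at most $(k+1)^N$ terms. Also, $\tau(D_n)=e^{\beta|n|}(L_n\tau)(1)$ is independent of the frames.

(1) We have $\tau(S^F_k)\le\|S_k^F\|$, $\|D_n\|\le\prod_i\|D_{n_ie_i}\|$ and $\|D_{ke_i}\|\le d_i^k$. If $t>\max_{i\in F}h^{\Lambda,\{i\}}$, there is $M\ge1$ such that $\|D_{ke_i}\|\le Me^{tk}$ for all $k$ and all $i\in F$. Then
$$
\|D_{ke_i}\|\le\|S_k^F\|\le(k+1)^NM^Ne^{tk}\qquad(i\in F).
$$
Hence $h^{\Lambda,F}=\max_{i\in F}h^{\Lambda,\{i\}}$. Now take infima, choosing the frames independently in each direction.

(2) Let $n_F$ be the part of $n$ supported in $F$. Then $(L_n\tau)(1)=(L_{n_F}\tau)(1)\le c_\tau$, so $\tau(D_n)\le c_\tau e^{\beta|n|}$.

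(3) If $\varphi$ is a KMS state and $\tau=\varphi|_A$, then $(L_n\tau)(1)=\varphi(P_n)\le1$, so $h^\tau\le\beta$. Conversely, if $\beta>\max\{0,h^\tau\}$, then $\tau\in T_\beta^{[N]}(A)$, and (B) gives a KMS state.

(4) By (1) and (3), $h_X<\infty$. A weak\* cluster point of KMS states at inverse temperatures tending to $h_X$ satisfies equation (2) at $\beta=h_X$. Its restriction $\tau$ has $h^\tau\le h_X$, and equality follows from part (3).

(5) If $\varphi$ has type $C$ and $i\notin C$, then $L_i\varphi=\varphi$. So $\varphi(D_{ke_i})=e^{\beta k}$, and $\beta\le h^{s,\{i\}}$. By part (1), this proves the claims about types. Seeds of type $[N]$ factor through $\varepsilon\colon\mathcal T\to A$, so they are gauge-invariant. For $\beta>h^s$, every tracial state lies in $T_\beta^{[N]}(A)$. The bijection is a homeomorphism because the KMS simplex is compact. ∎

A state is a *ground state* if $z\mapsto\varphi(f\sigma_z(g))$ is bounded on the upper half-plane for all monomials $f,g$. A *KMS$_\infty$ state* is a weak\* limit of KMS states as $\beta\to\infty$. From now on $\varepsilon(f)=\langle1,f1\rangle$ is the expectation onto $A$.

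**Corollary 7** ([K, Theorem E]). *The map $\tau\mapsto\tau\circ\varepsilon$ is an affine homeomorphism from the states of $A$ vanishing on $I_{[N]}$ onto the ground states of $\mathcal{NO}(I,X)$. It maps the tracial ones onto the KMS$_\infty$ states.*

*Proof.* For a ground state $\varphi$ and $x\in X_{e_j}$, the function $\varphi(x\sigma_z(x^*))=e^{-iz}\varphi(xx^*)$ is bounded on the upper half-plane. So $\varphi(P_j)=0$ for all $j$, and $\varphi=\varphi|_A\circ\varepsilon$. Conversely, $\varepsilon(f\xi\eta^*)=0$ unless $\eta$ has degree zero, so every $\tau\circ\varepsilon$ is a ground state. The correspondence is clearly affine and continuous in both directions.

For $a\in I_C$, invariance of $I_C$ gives
$$
\varepsilon(faQ_Cg)=\langle Q_Cf^*1,\,aQ_Cg1\rangle\in I_C\subseteq I_{[N]}.
$$
Since also $\varepsilon(aQ_{[N]})=a$, we get $\varepsilon(\mathcal K_I)=I_{[N]}$. This proves the first claim.

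A KMS state is tracial on $A$ and satisfies $\varphi(P_j)\le d_je^{-\beta}$. Hence each KMS$_\infty$ state is $\tau\circ\varepsilon$ with $\tau$ tracial.

Conversely, let $\tau$ be a tracial state vanishing on $I_{[N]}$. Then
$$
\sum_{n\ne0}\|L_n(\tau\circ\varepsilon)\|\le\sum_{n\ne0}\prod_j(d_je^{-\beta})^{n_j}\longrightarrow0\qquad(\beta\to\infty).
$$
So the states $\Phi_\tau\in GE^{[N]}(I)$ exist for large $\beta$, and by (6) they converge to $\tau\circ\varepsilon$. ∎
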